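\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\dif{{\mathord{\rm d}}}
\def\<{\langle}
\def\>{\rangle}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mQ{{\mathbb Q}}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}\def\cJ{{\mathcal J}}\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}
\def\sF{{\mathscr F}}\def\sL{{\mathscr L}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Normal deviations for fully coupled systems]{A necessary and sufficient
condition for normal deviations in fully coupled multiscale systems}
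\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slow non-degenerate diffusion is coupled, with feedback, to a fast Markov
process on an arbitrary state space. We assume that the frozen dynamics is
ergodic and reversible (or sectorial), and that its invariant measures have
finite Fisher information in the slow variable. No mixing rate is assumed, and
both the fast generator and the slow drift may be merely measurable in the slow
variable. We prove strong averaging with an explicit rate. We then show that the
normal deviations obey a functional central limit theorem if and only if the
Green--Kubo variance is integrable along the averaged trajectory. This extends
the Kipnis--Varadhan theorem to fully coupled systems. The Fisher information
cannot be replaced by H\"older continuity of any order below one. We also prove
the diffusion approximation under $H_{-1}$ conditions, with a limit in divergence
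form. As applications we find the exact tail threshold for heavy-tailed fast
diffusions, and the critical dimension for a Brownian particle interacting with a
fast exclusion process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(L_y)_{y\in\mR^d}$ be a family of Markov generators on a state space $E$.
The object of this paper is the fully coupled system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&X^\eps_t\ \text{moves in $E$ with generator}\ \eps^{-1}L_{Y^\eps_t},\\
&\dif Y^\eps_t=F(X^\eps_t,Y^\eps_t)\dif t+G(Y^\eps_t)\dif W_t,
\end{aligned}\right.
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $\eps$ is small. The fast
variable may be a diffusion, a jump process or an infinite particle system.
Suppose that the frozen process, generated by $L_y$, is ergodic with invariant
measure $\mu^y$. Then $Y^\eps$ should follow the averaged equation
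\begin{equation}\label{avg}
\dif\bar Y_t=\bar F(\bar Y_t)\dif t+G(\bar Y_t)\dif W_t,\quad \bar Y_0=Y^\eps_0,
\qquad \bar F(y):=\int_EF(x,y)\mu^y(\dif x),
\end{equation}
and the normal deviation
$$
Z^\eps_t:=\frac{Y^\eps_t-\bar Y_t}{\sqrt\eps}
$$
should be asymptotically Gaussian given $W$, with a noise whose covariance is
given by the Green--Kubo formula.

Results of this kind go back to Khasminskii \cite{Kh}. With feedback, the standard
tool is the Poisson equation for $L_y$, see \cite{PSV,PV}. R\"ockner and Xie
\cite{RX} treat elliptic fast diffusions whose drift $b_0$ satisfies
$x\cdot b_0(x,y)\to-\infty$. They prove strong averaging for H\"older
coefficients, and Gaussian limits for the one-time marginals of $Z^\eps$ when the
coefficients are $C^{1+\vartheta}$ in $y$. Later work covers polynomial
nonlinearities \cite{CLR}, estimates uniform in time \cite{XZ}, and degenerate
fast diffusions with twice differentiable coefficients \cite{Qi}. All these
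theorems give sufficient conditions, and they have two kinds of hypotheses. The
first is quantitative recurrence or contraction, which makes the Poisson equation
solvable. The second is regularity in $y$, which allows its solution to enter
It\^o's formula.

Without feedback the picture is complete. For a reversible process, Kipnis and
Varadhan \cite{KV} showed that an additive functional satisfies the invariance
principle as soon as its Green--Kubo variance is finite, even if the Poisson
equation has no solution. Varadhan \cite{Va} relaxed reversibility to a sector
condition, see also \cite{KLO}. A converse for reversible chains was recently
proved in \cite{BRZ}. This suggests the question: \emph{when exactly do normal
deviations hold in the presence of feedback?}

We answer it for sectorial frozen dynamics and non-degenerate slow noise. The
only regularity that we ask of the fast dynamics concerns its invariant
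measures: the family $(\mu^y)$ should have finite Fisher information. The results
are as follows.

\smallskip
\noindent{\bf Theorem \ref{main1}.} Ergodicity alone gives strong averaging for
measurable $F$. The rate is an explicit resolvent norm.

\noindent{\bf Theorem \ref{main2}.} The process $Z^\eps$ converges in law on path
space if and only if the Green--Kubo variance is integrable along $\bar Y$.
Otherwise no subsequence is even bounded in probability.

\noindent{\bf Theorem \ref{main3}.} If a singular drift $\eps^{-1/2}H$ is added
to the slow equation, the diffusion approximation holds under $H_{-1}$ bounds.
The corrector need not be a function, nor be continuous in $y$.
\smallskip

To our knowledge, Theorem \ref{main2} is the first necessary and sufficient
condition for normal deviations in a general class of fully coupled systems.
Proposition \ref{sharp} shows that its hypothesis on $(\mu^y)$ cannot be lowered
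to H\"older continuity.

The proofs rest on a comparison. For a suitable slow drift, the system
\eqref{sys} is stationary with conditional laws $\mu^y$. Changing to this drift
does not touch the fast generator, and its cost is the Fisher information, which
does not depend on $\eps$. We show that the two systems are contiguous. For the
stationary one, $H_{-1}$ estimates hold with no derivative in $y$. Necessity
comes from an energy identity for the Feynman--Kac resolvent with an imaginary
potential. For the diffusion approximation we pass to the limit in the equations
of killed processes, which also yields tightness.

Several ingredients are borrowed. Martingale approximation in $H_{-1}$ is from
\cite{KV,Va}. The removal of a measurable drift is due to Zvonkin and
Veretennikov \cite{Zv,Ve1}, and was brought into averaging in \cite{Ve2,RX}. The
stationary system is a fibred version of distorted Brownian motion \cite{MZ}.
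Section \ref{s6} adapts two-scale convergence \cite{Al}, in the spirit of kinetic
diffusion limits \cite{DGP}. The closest earlier works are of two types. Legoll,
Leli\`evre and Olla \cite{LLO} use stationary $H_{-1}$ estimates to bound the
pathwise averaging error of gradient diffusions, under a uniform Poincar\'e
inequality and a bound on the mixed derivatives of the potential. Olla and Siri
\cite{OS} and Rhodes \cite{Rh} homogenize locally stationary media without a
spectral gap; in \cite{Rh} the coefficients are $C^2$ and the law of the medium
does not depend on the slow variable. Dirichlet forms were used for a different
averaging problem in \cite{BR}.

Our theorems do not contain those of \cite{RX,Qi}. We need a sector condition and
absolutely continuous initial laws, we do not treat a second fast drift, and we
give no rate in the central limit theorem.

Section \ref{s2} states the results, and Section \ref{s3} builds the stationary
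system. The three theorems are proved in Sections \ref{s4}, \ref{s5} and
\ref{s6}. Section \ref{s7} contains the examples. Constants $c,C$ never depend on
$\eps\in(0,1]$. The symbol $\nabla$ means $\nabla_y$. We write
$\zeta_\eps=O_\mP(\eta_\eps)$ if
$\lim_{R\to\infty}\limsup_{\eps\to0}\mP(|\zeta_\eps|>R\eta_\eps)=0$.

\section{Statement of main results}\label{s2}

\subsection{Strong convergence: law of large numbers}

Let $E$ be a standard Borel space with a $\sigma$-finite measure $\mu$. Let
$\mu^y=\rho(\cdot,y)\mu$ be probability measures, with $\rho$ jointly measurable.
Fix the probability density $w(y)=c_d\exp(-\sqrt{1+|y|^2})$ and put
$$
m(\dif x,\dif y):=\mu^y(\dif x)w(y)\dif y .
$$
The scalar products of $L^2(\mu^y)$ and $L^2(m)$ are $\<\cdot,\cdot\>_y$ and
$\<\cdot,\cdot\>$, with norms $\|\cdot\|_y$ and $\|\cdot\|$. For $f=f(x,y)$ we
write $\bar f(y):=\mu^y(f(\cdot,y))$ and $\tilde f:=f-\bar f$. We call $f$
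centered if $\bar f=0$. The following assumptions are in force throughout.

\medskip
\noindent{\bf (A$_G$):} $G:\mR^d\to\mR^{d\times d}$ is bounded and Lipschitz, and
$a:=GG^*/2$ is uniformly elliptic.

\medskip
\noindent{\bf (A$_\mu$):} $y\mapsto\sqrt{\rho(\cdot,y)}$ belongs to
$H^1_{loc}(\mR^d;L^2(\mu))$, and the score $S:=2\nabla\sqrt\rho/\sqrt\rho$
belongs to $L^2(m)$. That is, the Fisher information $\mu^y(|S|^2)$ is integrable
against $w$.

\medskip
\noindent{\bf (A$_L$):} for almost every $y$, $L_y$ generates a strongly
continuous Markov semigroup $P^y_t$ on $L^2(\mu^y)$ which preserves $\mu^y$ and is
ergodic. The form $\cE_y(f,g):=-\<L_yf,g\>_y$, with $\cE_y(f):=\cE_y(f,f)$,
satisfies
\begin{equation}\label{sector}
|\cE_y(f,g)|\leq K\,\cE_y(f)^{1/2}\cE_y(g)^{1/2},
\end{equation}
where $K\geq1$ does not depend on $y$. There is a countably generated algebra
$\cC\ni1$ of bounded Borel functions on $E$ which, for almost every $y$, lies in
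$\Dom(L_y)$ and is a core for the closure of $\cE_y$. For $g\in\cC$, the function
$(x,y)\mapsto L_yg(x)$ belongs to $L^2(m)$.

\medskip
Reversible dynamics satisfy \eqref{sector} with $K=1$. Let $\cT$ be the algebra
spanned by the products $g(x)\phi(y)$ with $g\in\cC$ and
$\phi\in C^\infty_b(\mR^d)$. On $\cT$, let $L$ act as $L_y$ in the variable $x$.

We now say what we mean by the solution of \eqref{sys}. Put
\begin{equation}\label{bdef}
b:=\dv a+a(S+\nabla\log w)\in L^2(m),\qquad \theta:=G^{-1}(F-b).
\end{equation}
Section \ref{s3} constructs, for each $\eps$, a stationary Markov process
$\xi=(X,Y)$ with marginal $m$ that solves \eqref{sys} with $b$ in place of $F$.
Call its law $\mQ^\eps$, its filtration $\sF_t$, and its slow Brownian motion
$B$. Let
$$
D_t:=\exp\Big(\int_0^t\theta(\xi_s)\cdot\dif B_s
-\frac12\int_0^t|\theta(\xi_s)|^2\dif s\Big).
$$

\noindent{\bf (A$_F$):} $F\in L^2(m)$, $\bar F$ is bounded, and $D$ is a
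$\mQ^\eps$-martingale for each $\eps$.

\medskip
The last requirement is a non-explosion condition at fixed $\eps$. It holds if
$F$ and $S$ are bounded. More generally it holds if
$e^{c(|F|^2+|S|^2)}\in L^1(m)$ for some $c>0$, by stationarity, Jensen's
inequality and Novikov's criterion on short intervals.

For an initial law $\nu=p\,m$, define $\mP^\eps_\nu:=p(\xi_0)D_t\,\mQ^\eps$ on
$\sF_t$ and $W:=B-\int_0^\cdot\theta(\xi_s)\dif s$. Under $\mP^\eps_\nu$ we write
$\xi=(X^\eps,Y^\eps)$. By Girsanov's theorem the slow equation in \eqref{sys}
holds, and
\begin{equation}\label{mp}
g(\xi_t)-\int_0^t\big(\eps^{-1}Lg+a:\nabla^2g+F\cdot\nabla g\big)(\xi_s)\dif s
\end{equation}
is a local martingale for every $g\in\cT$. Thus $\mP^\eps_\nu$ is the usual
solution whenever this martingale problem has only one. Equation \eqref{avg} has
a unique strong solution by \cite{Ve1}.

For $f\in L^2(m)$ define
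\begin{equation}\label{reps}
r_\eps(f)^2:=\sup_{g\in\cT}\Big\{2\<f,g\>-\|g\|^2
-\eps^{-1}\!\int\cE_y(g(\cdot,y))\,w(y)\dif y\Big\},
\end{equation}
and let $r_\eps^2:=\sum_ir_\eps(\tilde F^i)^2$.

\begin{theorem}[Strong convergence]\label{main1}
We have $r_\eps\to0$. For every $\nu\ll m$ and $T>0$,
$$
\sup_{t\leq T}|Y^\eps_t-\bar Y_t|=O_\mP(r_\eps).
$$
If $F$ is bounded, this supremum tends to zero in every $L^q$, $q<\infty$.
\end{theorem}

\begin{remark}
(i) [Non-smooth coefficients]. Neither $L_y$ nor $F$ has to be continuous in $y$,
and the ergodicity need not be uniform in $y$. In this respect the theorem
resembles Anosov's theorem for ordinary differential equations \cite{An}, where
the invariant density is smooth and the fast flow is only ergodic.

(ii) [Rates]. In the reversible case
$$
r_\eps^2=\sum_i\int\!\!\int_0^\infty\eps e^{-\eps t}
\<\tilde F^i,P^y_t\tilde F^i\>_y\,\dif t\,w(y)\dif y .
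$$
Uniformly integrable correlations therefore give the rate $\sqrt\eps$.
Correlations of order $t^{-\kappa}$ with $\kappa<1$ give $\eps^{\kappa/2}$.
\end{remark}

\subsection{Functional central limit theorem: the exact condition}

The Green--Kubo variance is
$$
\sigma^2(y):=2\lim_{\lambda\downarrow0}\sum_i\int_0^\infty e^{-\lambda t}
\<\tilde F^i,P^y_t\tilde F^i\>_y\,\dif t\in[0,\infty].
$$
The limit exists by Lemma \ref{gk}. Where it is finite, it is the trace of the
matrix
$$
\Sigma^{ij}(y):=\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}
\big(\<\tilde F^i,P^y_t\tilde F^j\>_y+\<\tilde F^j,P^y_t\tilde F^i\>_y\big)\dif t .
$$
Let $J_t$ be the derivative of $\bar Y_t$ with respect to its initial point.
Although $\bar F$ is only measurable, this derivative exists in probability and
is a continuous process of invertible matrices (Lemma \ref{flow}). If
$\int_0^T\sigma^2(\bar Y_t)\dif t<\infty$ almost surely, we put
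\begin{equation}\label{zbar}
\bar Z_t:=J_t\int_0^tJ_s^{-1}\Sigma^{1/2}(\bar Y_s)\dif\tilde W_s,
\end{equation}
where $\tilde W$ is a Brownian motion independent of $(\bar Y_0,W)$.

\begin{theorem}[Central limit theorem]\label{main2}
For each $T>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] For the initial law $m$, $\sup_{t\leq T}|Z^\eps_t|$ is bounded in
probability along some sequence $\eps\to0$.
\item[(b)] When $\bar Y_0$ has density $w$,
$$
\int_0^T\sigma^2(\bar Y_t)\dif t<\infty\quad\text{almost surely}.
$$
\item[(c)] For every initial law $\nu\ll m$, the process $\bar Z$ is well defined
and
$$
(Y^\eps_0,W,Z^\eps)\Rightarrow(\bar Y_0,W,\bar Z)
\quad\text{in }\mR^d\times C([0,T];\mR^{2d}).
$$
\end{enumerate}
If $\sigma^2=\infty$ almost everywhere, then $\sup_{t\leq T}|Z^\eps_t|\to\infty$
in probability for every $\nu\ll m$.
\end{theorem}

\begin{remark}
(i) [The criterion]. Condition (b) holds if $\sigma^2\in L^1_{loc}(\mR^d)$. For
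$d=1$ the two conditions are equivalent, by Lemma \ref{nest} and the embedding
of $H^1_{loc}(\mR)$ in the continuous functions. Under a uniform Poincar\'e
inequality, (b) holds for every $F$ as in {\bf (A$_F$)}.

(ii) [The limit]. If $\bar F$ and $G$ are $C^1_b$, then \eqref{zbar} solves the
familiar linear equation
$$
\dif\bar Z=\nabla\bar F(\bar Y)\bar Z\dif t+\nabla G(\bar Y)\bar Z\dif W
+\Sigma^{1/2}(\bar Y)\dif\tilde W .
$$

(iii) [Which regularity matters]. It was observed in \cite{RX} that the
regularity of the coefficients in the fast variable does not affect the
convergence. In the present class, regularity of $L_y$ and $F$ in the slow
variable is not needed either. What is needed is one derivative of the invariant
measure, and the next statement shows that no smaller H\"older order will do.
\end{remark}

\begin{proposition}[Sharpness]\label{sharp}
For every $\alpha\in(0,1)$ there is a system \eqref{sys} with $d=1$ and $G=1$
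that has the following properties. Each $L_y$ is reversible with spectral gap
$1$. The function $\log\rho$ is bounded and uniformly $\alpha$-H\"older in $y$.
The functions $F$ and $\sigma^2$ are bounded. Yet, for the initial law $m$ and
all small $\eps$,
$$
\mP\big(|Y^\eps_T-\bar Y_T|\geq c\,\eps^{(1+\alpha)/4}\big)\geq c .
$$
In particular $Z^\eps_T$ is not tight.
\end{proposition}

\subsection{The homogenization case}

We now replace $F$ in \eqref{sys} by $F+\eps^{-1/2}H$. This is the critical
scaling of \cite{PSV,PV}, in which new noise appears in the limit. Put
$$
\|f\|_{-1,y}:=\sup\{\<f,g\>_y:\ g\in\cC,\ \cE_y(g)\leq1\}.
$$

\noindent{\bf (A$_H$):} $H$ is bounded, and there is $h\in L^2(m)$ with
$\dv_y(\rho H)=\rho h$ weakly. The norms $\|H^i\|_{-1,y}$ and $\|h\|_{-1,y}$ are
bounded in $y$.

\medskip
This forces $H$ to be centered. If $H$ is bounded and Lipschitz in $y$, then
$h=\dv_yH+H\cdot S$. Since $H$ is bounded, the solution is defined by one more
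Girsanov transformation. By Lemma \ref{gk}, the coefficients
$$
\mathsf K^{ij}(y):=\lim_{\lambda\downarrow0}\<H^i,(\lambda-L_y)^{-1}H^j\>_y,
\qquad
\mathsf k^j(y):=\lim_{\lambda\downarrow0}\<h,(\lambda-L_y)^{-1}H^j\>_y
$$
exist and are bounded, and the symmetric part of $\mathsf K$ is nonnegative. So
\begin{equation}\label{Lhat}
\hat\sL u:=\dv\big((a+\mathsf K)\nabla u\big)+(\bar F-\dv a-\mathsf k)\cdot\nabla u
\end{equation}
is uniformly elliptic with bounded measurable coefficients. By the Gaussian
bounds of Aronson \cite{Ar}, it generates a conservative diffusion $\hat Y$ with
continuous paths.

\begin{theorem}[Diffusion approximation]\label{main3}
Assume also {\bf (A$_H$)}. For every $\nu=p\,m$ and $T>0$, the process $Y^\eps$
converges in law in $C([0,T];\mR^d)$ to $\hat Y$ with initial density $\bar p\,w$.
\end{theorem}

\begin{remark}
For smooth data, an integration by parts turns \eqref{Lhat} into the classical
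generator, whose drift contains $\overline{H\cdot\nabla\Psi}$ with $-L\Psi=H$.
Here $\nabla\Psi$ need not exist, and $\hat Y$ need not be a semimartingale.
\end{remark}

\section{Dirichlet forms and the stationary system}\label{s3}

We use the elementary theory of sectorial Dirichlet forms \cite[Chapter I]{MR}.
The symmetric part of such a form is again a Dirichlet form, so normal
contractions decrease the energy. No quasi-regularity is needed.

\subsection{The frozen dynamics}

Let $\cH_y$ be the completion of $\cC$, modulo constants, for the norm
$\cE_y(\cdot)^{1/2}$. The form $\cE_y$ extends to $\cH_y$ by \eqref{sector}. So
does $\<f,\cdot\>_y$ when $\|f\|_{-1,y}<\infty$. In that case the Lax--Milgram
lemma gives a unique \emph{corrector} $\Phi_f\in\cH_y$ with
\begin{equation}\label{cell}
\cE_y(\Phi_f,g)=\<f,g\>_y\qquad\text{for all }g\in\cC .
\end{equation}

\begin{lemma}\label{gk}
Let $f\in L^2(\mu^y)$ and $u_\lambda:=(\lambda-L_y)^{-1}f$. As
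$\lambda\downarrow0$, $\<f,u_\lambda\>_y$ has a limit in
$[K^{-2}\|f\|^2_{-1,y},\|f\|^2_{-1,y}]$. If this limit is finite, then
$u_\lambda\rightharpoonup\Phi_f$ in $\cH_y$.
\end{lemma}

\begin{proof}
Put $s_\lambda:=\<f,u_\lambda\>_y=\lambda\|u_\lambda\|_y^2+\cE_y(u_\lambda)$. For
$g\in\cC$,
$$
|\<f,g\>_y|=|\lambda\<u_\lambda,g\>_y+\cE_y(u_\lambda,g)|
\leq\sqrt{s_\lambda}\big(\sqrt\lambda\|g\|_y+K\cE_y(g)^{1/2}\big).
$$
Hence $\|f\|^2_{-1,y}\leq K^2\liminf s_\lambda$. If $\|f\|_{-1,y}<\infty$, then
$s_\lambda\leq\|f\|^2_{-1,y}$. So $\lambda u_\lambda\to0$ in $L^2(\mu^y)$, and
every weak limit point of $u_\lambda$ in $\cH_y$ solves \eqref{cell}.
\end{proof}

In particular $\sigma^2(y)$ is comparable with
$\sum_i\|\tilde F^i\|^2_{-1,y}$. Where it is finite, the correctors $\Phi^i$ of
$\tilde F^i$ satisfy
\begin{equation}\label{Sig}
\Sigma^{ij}(y)=\cE_y(\Phi^i,\Phi^j)+\cE_y(\Phi^j,\Phi^i).
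\end{equation}

Resolvents and correctors are limits of Galerkin approximations in $\cC$, so they
are measurable in $y$. We can therefore form the direct integrals
$$
\cE(u,v):=\int\cE_y\big(u(\cdot,y),v(\cdot,y)\big)w(y)\dif y,
\qquad \cH:=\int^\oplus\cH_y\,w(y)\dif y .
$$
The first is a Dirichlet form on $L^2(m)$ that satisfies \eqref{sector}. The
algebra $\cT$ is dense in $\Dom(\cE)$ and in $\cH$. Indeed, an element orthogonal
to $\cT$ is orthogonal to $\cC$ in almost every fibre. For $f\in L^2(m)$, the dual
norm of $\cH$ is therefore
\begin{equation}\label{fibre}
\|f\|_{-1}^2:=\sup_{g\in\cT,\ \cE(g)\leq1}\<f,g\>^2
=\int\|f\|^2_{-1,y}\,w(y)\dif y .
\end{equation}

Let $L^s$ be the self-adjoint generator of the symmetric part of $\cE$. By
ergodicity its kernel consists of the functions of $y$. It commutes with
multiplication by bounded functions $\psi(y)$. Since
$r_\eps(f)=\|(1-\eps^{-1}L^s)^{-1/2}f\|$, the spectral theorem gives
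\begin{equation}\label{rprop}
r_\eps(f)\to\|\bar f\|,\qquad r_\eps(f)\leq\sqrt\eps\,\|f\|_{-1},\qquad
r_\eps(\psi f)\leq\|\psi\|_\infty r_\eps(f).
\end{equation}

\subsection{The stationary system}

By {\bf (A$_\mu$)} we have $\nabla\mu^y(g)=\mu^y(gS)$ for bounded $g=g(x)$. In
particular $\bar S=0$. Integration by parts shows that, for $u,v\in\cT$,
$$
\cD(u,v):=\int a\nabla u\cdot\nabla v\,\dif m=-\<a:\nabla^2u+b\cdot\nabla u,v\>.
$$
So $\cD$ is closable. Its closure is a symmetric Dirichlet form. The gradient
extends to $\Dom(\cD)$, and the chain and product rules hold for bounded elements.
Define the form sum
$$
\cE^\eps:=\eps^{-1}\cE+\cD\quad\text{on}\quad\cV:=\Dom(\cE)\cap\Dom(\cD),
\qquad \|u\|_\eps^2:=\|u\|^2+\cE^\eps(u).
$$
It is a Dirichlet form that satisfies \eqref{sector}, and
$\cE^\eps(1,\cdot)=\cE^\eps(\cdot,1)=0$. Hence its semigroup $T^\eps_t$ is Markov
and preserves $m$. Its generator $\sL_\eps$ equals
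$\eps^{-1}L+a:\nabla^2+b\cdot\nabla$ on $\cT$.

Let $\xi=(X,Y)$, with law $\mQ^\eps$, be the stationary Markov process given by
Kolmogorov's theorem. After a Borel embedding of $E$ in $[0,1]$ it is continuous
in probability. We take a progressively measurable version and the usual
augmentation $\sF_t$ of its filtration. For $u\in\Dom(\sL_\eps)$, the process
$$
M^u_t:=u(\xi_t)-u(\xi_0)-\int_0^t\sL_\eps u(\xi_s)\dif s
$$
has a c\`adl\`ag martingale version, with $\mE|M^u_t|^2=2t\,\cE^\eps(u)$. Take for
$u$ the functions in $C_b^\infty(\mR^d)$ and the coordinates $y^i$, which are in
the domain by closedness. This shows that $Y$ has a continuous version, and that
$\dif Y=b(\xi)\dif t+G(Y)\dif B$ for an $\sF_t$-Brownian motion $B$.

\begin{lemma}\label{brk}
For $u\in\Dom(\sL_\eps)$ we have
$\<M^u,B\>_t=\int_0^t(G^*\nabla u)(\xi_s)\dif s$.
\end{lemma}

\begin{proof}
Let $u$ be bounded and $\phi\in C_b^\infty(\mR^d)$. For bounded $v\in\cV$, the
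identity $\cE(u\phi,v)=\cE(u,v\phi)$ and the product rule give
$$
\cE^\eps(u\phi,v)=-\<\phi\sL_\eps u+u\sL_\eps\phi+2a\nabla u\cdot\nabla\phi,v\>.
$$
So $u\phi\in\Dom(\sL_\eps)$, and
$\<M^u,M^\phi\>=2\int(a\nabla u\cdot\nabla\phi)(\xi_s)\dif s$. This proves the
claim for bounded $u$. In general, approximate $(1-\sL_\eps)u$ in $L^2(m)$ by
bounded functions.
\end{proof}

Let $H^1(w)$ be the space of functions of $y$ with
$\int(u^2+|\nabla u|^2)w\,\dif y<\infty$. It is contained in $\cV$, and $\cE$
vanishes on it.

\begin{lemma}\label{comp}
Suppose that $\|u_\eps\|_\eps$ is bounded as $\eps\to0$. Along a subsequence,
$u_\eps$ converges weakly in $\Dom(\cD)$ to some $u\in H^1(w)$, and
$\eps^{-1/2}u_\eps$ converges weakly in $\cH$. The same holds in the
corresponding $L^2(0,T)$ spaces if $\int_0^T\|u_\eps(t)\|^2_\eps\dif t$ is bounded.
\end{lemma}

\begin{proof}
The weak limits exist by compactness. Lower semicontinuity gives $\cE(u)=0$, so
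$u$ depends only on $y$. Since $\bar S=0$, integration by parts gives
$\<\nabla u,\phi\>=-\int u\nabla(\phi w)\dif y$ for $\phi\in C_c^\infty(\mR^d)$.
Thus $u\in H^1(w)$.
\end{proof}

The next bound is the classical capacity estimate. We include the proof to show
that it is uniform in $\eps$.

\begin{lemma}\label{max}
For $u\in\cV$ and $\delta>0$,
$$
\mQ^\eps\big(|u(\xi_t)|>\delta\text{ for some rational }t\leq T\big)
\leq Ke^T\|u\|_\eps/\delta .
$$
The same bound holds for the probability that $|u(\xi_t)|>\delta$ on a subset of
$[0,T]$ of positive measure.
\end{lemma}

\begin{proof}
Write $\cE^\eps_1:=\cE^\eps+\<\cdot,\cdot\>$. By Stampacchia's theorem there is
$\bar u\in\cV$ with $\bar u\geq|u|$ and $\cE^\eps_1(\bar u,v-\bar u)\geq0$ for all
$v\in\cV$ with $v\geq|u|$. The choice $v=|u|$ gives
$\|\bar u\|_\eps\leq K\|u\|_\eps$. The choice
$v=\bar u+\int_0^te^{-s}(T^\eps_s)^*f\,\dif s$, with $f\geq0$ arbitrary, gives
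$e^{-t}T^\eps_t\bar u\leq\bar u$. So $e^{-t}\bar u(\xi_t)$ is a nonnegative
supermartingale, and the first bound follows from Doob's inequality. For the
second, note that $\int_0^T\1_{\{|u|>\delta\}}(\xi_t)\dif t$ is the $L^2$ limit of
Riemann sums over rational times.
\end{proof}

When $E$ is a single point, this construction gives a stationary diffusion on
$\mR^d$ with marginal $w$ and bounded drift $\dv a+a\nabla\log w$. Call its law
$\bar\mQ$. By Girsanov's theorem, the law of $\bar Y$ on $[0,T]$ is absolutely
continuous with respect to $\bar\mQ$, and it is equivalent to $\bar\mQ$ if
$\nu=m$. Consequently,
\begin{equation}\label{kry}
\begin{aligned}
&\psi\in L^1_{loc}\ \Longrightarrow\ \int_0^T|\psi(\bar Y_t)|\dif t<\infty
\ \text{ almost surely},\\
&\psi_n\to0\text{ in }L^1_{loc}\ \Longrightarrow\
\int_0^T|\psi_n(\bar Y_t)|\dif t\to0\ \text{ in probability}.
\end{aligned}
\end{equation}
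The law of $(\bar Y_0,W,\bar Y)$ under $\mP^\eps_\nu$ does not depend on $\eps$.

\section{Strong convergence in the averaging principle}\label{s4}

\subsection{Fluctuation estimate}

\begin{lemma}\label{fluct}
For $f\in L^2(m)$ and $\delta>0$,
$$
\mQ^\eps\Big(\sup_{t\leq T}\Big|\int_0^tf(\xi_s)\dif s\Big|>\delta\Big)
\leq C_T\,\frac{r_\eps(f)}{\delta}.
$$
\end{lemma}

\begin{proof}
Let $u:=(1-\sL_\eps)^{-1}f$. Then
$\|u\|_\eps^2=\<f,u\>\leq r_\eps(f)\|u\|_\eps$. For rational $t$,
$$
\int_0^tf(\xi_s)\dif s=M^u_t-u(\xi_t)+u(\xi_0)+\int_0^tu(\xi_s)\dif s .
$$
Apply Doob's inequality, Lemma \ref{max} and stationarity to the right-hand side.
The left-hand side is continuous in $t$.
\end{proof}

\subsection{Zvonkin's transformation}

For $\lambda\geq1$, the equation
$\lambda v-a:\nabla^2v-\bar F\cdot\nabla v=\bar F$ has a solution with
$|v|\leq C/\lambda$ that lies in $W^{2,p}_{loc}$ for all $p<\infty$. It is
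obtained by solving Dirichlet problems on increasing balls
\cite[Theorems 9.11 and 9.15]{GT}. The interior estimate on balls of radius
$\lambda^{-1/2}$ shows that $|\nabla v|\leq C\lambda^{-1/2}$ and that $\nabla v$
is uniformly continuous. Fix $\lambda$ so that $|\nabla v|\leq1/2$. Then
$\Gamma(y):=y+v(y)$ is a bi-Lipschitz $C^1$-diffeomorphism.

Write $W^0_t:=t$ and $\Theta_0:=\lambda v$. For $1\leq k\leq d$, let $\Theta_k$ be
the $k$-th column of $\nabla\Gamma\,G$. These functions are bounded and lie in
$W^{1,p}_{loc}$ for all $p$. From now on put
$$
f:=\nabla\Gamma\,\tilde F,\qquad I^\eps_t:=\int_0^tf(\xi_s)\dif s .
$$
It\^o's formula gives
\begin{equation}\label{zv}
\dif\Gamma(Y^\eps)=\dif I^\eps+\sum_{k=0}^d\Theta_k(Y^\eps)\dif W^k,\qquad
\dif\Gamma(\bar Y)=\sum_{k=0}^d\Theta_k(\bar Y)\dif W^k .
\end{equation}
It is justified by mollifying $v$. For $\bar Y$ use \eqref{kry}. For $Y^\eps$ use
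stationarity under $\mQ^\eps$ and $\mP^\eps_\nu\ll\mQ^\eps$.

Each $\Theta_k$ is differentiable at almost every $y$. At such a point set
$\beta_k(y):=\nabla\Theta_k(y)\nabla\Gamma(y)^{-1}$. With
$\Delta:=\Gamma(y')-\Gamma(y)$, set
$$
\beta_k(y,y'):=\beta_k(y)
+\big(\Theta_k(y')-\Theta_k(y)-\beta_k(y)\Delta\big)\Delta^*/|\Delta|^2 ,
$$
and $\beta_k(y,y):=\beta_k(y)$. Then
$\Theta_k(y')-\Theta_k(y)=\beta_k(y,y')\Delta$, and $\beta_k(y,y')\to\beta_k(y)$
as $y'\to y$. By Morrey's inequality and the maximal theorem,
$$
\ell(y):=1+\sum_k\sup_{y'}|\beta_k(y,y')|\in L^2_{loc}(\mR^d).
$$
Dominated convergence and \eqref{kry} now show that, if $Y'\to\bar Y$ uniformly
in probability, then
\begin{equation}\label{bconv}
\int_0^T|\beta_k(\bar Y_t,Y'_t)-\beta_k(\bar Y_t)|^2\dif t\to0
\quad\text{in probability}.
\end{equation}

By \eqref{zv}, the process $U=\Gamma(Y^\eps)-\Gamma(\bar Y)$ solves the linear
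equation
\begin{equation}\label{lin}
U_t=I_t+\sum_{k=0}^d\int_0^t\mathsf b_k(s)U_s\,\dif W^k_s,
\qquad|\mathsf b_k(s)|\leq\ell(\bar Y_s),
\end{equation}
with forcing $I=I^\eps$ and coefficients $\mathsf b_k=\beta_k(\bar Y,Y^\eps)$. The
bound on the coefficients involves $\bar Y$ only. This will matter in the proof
of Lemma \ref{contig}.

\begin{lemma}\label{stab}
There is a function $\omega(R)$, tending to $0$ as $R\to\infty$ and depending
only on $d$, $T$ and the law of $\int_0^T\ell^2(\bar Y_s)\dif s$, with the
following property. If $I$ is continuous and adapted and $U$ solves \eqref{lin},
then for every stopping time $\tau\leq T$ and $\eta>0$,
\begin{gather}
\mP\big(\sup\nolimits_{t\leq\tau}|U_t|>R\eta\big)
\leq\mP\big(\sup\nolimits_{t\leq\tau}|I_t|\geq\eta\big)+\omega(R),\label{st1}\\
\mP\big(\sup\nolimits_{t\leq T}|U_t|<\eta,\
\sup\nolimits_{t\leq T}|I_t|>R\eta\big)\leq\omega(R).\label{st2}
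\end{gather}
\end{lemma}

\begin{proof}
Let $\mathsf A_t:=\int_0^t\ell^2(\bar Y_s)\dif s$. Let $\tau'$ be the minimum of
$\tau$ and the first time at which $|I|\geq\eta$ or $\mathsf A\geq N$. Work on the
event $\{|I_0|<\eta\}$. For stopping times $\tau''\leq\tau'$, Burkholder's
inequality gives
$$
\mE\sup_{t\leq\tau''}|U_t|^2\leq C\eta^2+C\,\mE\int_0^{\tau''}|U_s|^2\dif\mathsf A_s .
$$
After localization, Gronwall's lemma in the clock $\mathsf A$ bounds the left-hand
side by $C\eta^2e^{CN}$. This proves \eqref{st1} with
$\omega(R)=\inf_N\{\mP(\mathsf A_T\geq N)+Ce^{CN}R^{-2}\}$. For \eqref{st2}, stop
when $|U|\geq\eta$ or $\mathsf A\geq N$, and estimate $I-U$ directly from
\eqref{lin}.
\end{proof}

Let $\cJ$ solve $\dif\cJ=\sum_k\beta_k(\bar Y)\cJ\dif W^k$ with $\cJ_0={\rm Id}$.
It is continuous and invertible, because $\mathsf A_T<\infty$.

\begin{lemma}\label{flow}
Let $\bar Y^z$ solve \eqref{avg} from $\bar Y_0+z$, and put
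$J_t:=\nabla\Gamma(\bar Y_t)^{-1}\cJ_t\nabla\Gamma(\bar Y_0)$. Then
$\sup_{t\leq T}|\bar Y^z_t-\bar Y_t-J_tz|/|z|\to0$ in probability as $z\to0$.
\end{lemma}

\begin{proof}
The process $\Gamma(\bar Y^z)-\Gamma(\bar Y)$ solves \eqref{lin} with the constant
forcing $\Gamma(\bar Y_0+z)-\Gamma(\bar Y_0)$. So $\bar Y^z\to\bar Y$ by
\eqref{st1}. Subtract $\cJ\nabla\Gamma(\bar Y_0)z$ and divide by $|z|$. The result
solves \eqref{lin} with a forcing that tends to zero, by \eqref{bconv}. Apply
\eqref{st1} again.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Strong convergence and contiguity are proved together.

\begin{lemma}\label{contig}
Let $\nu\ll m$. The following hold under $\mP^\eps_\nu$ as $\eps\to0$.
\begin{enumerate}
\item[(i)] $\sup_{t\leq T}|Y^\eps_t-\bar Y_t|\to0$ in probability.
\item[(ii)] For $g\in L^1(m)$,
$\sup_{t\leq T}|\int_0^t(g(\xi_s)-\bar g(\bar Y_s))\dif s|\to0$ in probability.
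\item[(iii)] For each $\delta>0$ there is $\delta'>0$ such that, for events
$\Omega_\eps\in\sF_T$, the bound $\limsup\mQ^\eps(\Omega_\eps)\leq\delta'$ implies
$\limsup\mP^\eps_\nu(\Omega_\eps)\leq\delta$.
\end{enumerate}
Conversely, random variables that are $\sF_T$-measurable and bounded in
probability under $\mP^\eps_m$ are bounded in probability under $\mQ^\eps$.
\end{lemma}

\begin{proof}
We may take $\nu=m$, since
$\mP^\eps_\nu\leq M\mP^\eps_m+\int_{\{p>M\}}p\,\dif m$ on every event. Write
$\mP=\mP^\eps_m$. Put
$$
\Lambda_t:=\int_0^t|\theta(\xi_s)|^2\dif s,\qquad
\tau_N:=T\wedge\inf\{t:\Lambda_t\geq N\}.
$$
The second moment of $D_{\tau_N}$ under $\mQ^\eps$ is at most $e^N$. Hence
\begin{equation}\label{stop}
\mP(\Omega')\leq e^{N/2}\mQ^\eps(\Omega')^{1/2},\qquad\Omega'\in\sF_{\tau_N}.
\end{equation}

We first prove (i) and (ii) with $\tau_N$ in place of $T$. The function $f$ is
centered. By \eqref{rprop}, Lemma \ref{fluct} and \eqref{stop}, we have
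$\sup_{t\leq\tau_N}|I^\eps_t|\to0$ in $\mP$-probability. Then \eqref{st1} gives
(i) up to $\tau_N$.

For (ii), write $g=g_1+\psi+g_2$, where $g_1\in L^2(m)$ is centered,
$\psi\in C_c(\mR^d)$, and $g_2$ is as small as we like in $L^1(m)$. The integral
of $g_1$ tends to zero, by the argument just used for $f$. The integral of
$\psi(Y^\eps)-\psi(\bar Y)$ tends to zero by (i). The integral of $|g_2(\xi)|$ is
small by stationarity and \eqref{stop}. That of $|\bar g_2(\bar Y)|$ is small by
\eqref{kry}. This gives (ii) up to $\tau_N$.

Now apply this to $g=|\theta|^2\in L^1(m)$. On $\{\Lambda_T\geq N\}$ we have
$\Lambda_{\tau_N}=N$. Therefore
$$
\limsup_{\eps\to0}\mP(\Lambda_T\geq N)
\leq\mP\Big(\int_0^T\overline{|\theta|^2}(\bar Y_s)\dif s\geq N-1\Big).
$$
By \eqref{kry} the right-hand side tends to $0$ as $N\to\infty$. So (i) and (ii)
hold up to $T$. Statement (iii) follows from \eqref{stop}, because
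$\Omega_\eps\cap\{\Lambda_T<N\}\in\sF_{\tau_N}$.

Finally, $\Lambda_T$ has $\mQ^\eps$-mean $T\|\theta\|^2$. So $\log D_T$ is bounded
in $\mQ^\eps$-probability. The converse statement follows from
$\mQ^\eps(\Omega')\leq\mQ^\eps(D_T<e^{-N})+e^N\mP(\Omega')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{rprop}, $r_\eps\to0$ and $r_\eps(f^i)\leq Cr_\eps$. Lemma \ref{fluct}
and Lemma \ref{contig}(iii) give $\sup_{t\leq T}|I^\eps_t|=O_\mP(r_\eps)$. The
estimate follows from \eqref{st1} and the bi-Lipschitz property of $\Gamma$. If
$F$ is bounded, all moments of $\sup_{t\leq T}|Y^\eps_t-\bar Y_t|$ are bounded,
which gives the convergence in $L^q$.
\end{proof}

\section{Central limit theorem without homogenization}\label{s5}

Put $A^\eps:=\eps^{-1/2}I^\eps$ and
$U^\eps:=\eps^{-1/2}(\Gamma(Y^\eps)-\Gamma(\bar Y))$. Then $U^\eps$ solves
\eqref{lin} with forcing $A^\eps$, and $|U^\eps|$ is comparable with $|Z^\eps|$.
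Since $\nabla\Gamma$ and its inverse are bounded, Lemma \ref{gk} gives
\begin{equation}\label{cmp}
c\,\sigma^2(y)\leq\sum_i\|f^i\|^2_{-1,y}\leq C\sigma^2(y).
\end{equation}

\subsection{An analytic form of the criterion}

\begin{lemma}\label{nest}
Condition (b) of Theorem \ref{main2} is equivalent to the following.

\smallskip
\noindent{\bf (N)} There are functions $0\leq\phi_n\leq1$ such that $\phi_n\to1$
in $H^1(w)$ and $\int\phi_n^2\sigma^2w\,\dif y<\infty$ for each $n$.

\smallskip
\noindent Under {\bf (N)}, the sets $O_n:=\{\phi_n>1/2\}$ satisfy
$\int_{O_n}\sigma^2w\,\dif y<\infty$ and
\begin{equation}\label{exit}
\lim_{n\to\infty}\sup_\eps\mQ^\eps\Big(\int_0^T\1_{O_n^c}(Y_t)\dif t>0\Big)=0 .
\end{equation}
The same limit holds under $\bar\mQ$.
\end{lemma}

\begin{proof}
Assume {\bf (N)}. Lemma \ref{max} with $u=1-\phi_n$ gives \eqref{exit} and its
version for $\bar\mQ$. Together with \eqref{kry} for $\1_{O_n}\sigma^2$, the
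latter gives (b).

Assume (b). Then $\int_0^t\sigma^2(Y_s)\dif s<\infty$ holds $\bar\mQ$-almost
surely for $t=T$, and by stationarity for all $t$. For a bounded $V\geq0$ let
$$
\phi_V(y):=\mE_{\bar\mQ}\Big[\int_0^\infty e^{-t-\int_0^tV(Y_s)\dif s}\dif t
\,\Big|\,Y_0=y\Big].
$$
Testing the equation for this resolvent against $\phi_V$ gives
$$
\|1-\phi_V\|^2+\cD(\phi_V)+\int V\phi_V^2\,w\,\dif y=1-\int\phi_V\,w\,\dif y .
$$
Take $V=(\sigma^2\wedge M)/n$ and let $M\to\infty$. By Fatou's lemma and lower
semicontinuity, the same relation holds with ``$\leq$'' for
$\phi_n:=\phi_{\sigma^2/n}$. Its right-hand side tends to $0$ as $n\to\infty$, by
dominated convergence.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{nec}
If $\sup_{t\leq T}|A^\eps_t|$ is bounded in $\mQ^\eps$-probability along some
sequence $\eps\to0$, then {\bf (N)} holds. If $\sigma^2=\infty$ almost everywhere,
then $\sup_{t\leq T}|A^\eps_t|\to\infty$ in $\mQ^\eps$-probability.
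\end{lemma}

\begin{proof}
Fix $z\in\mR^d$ and define
$$
u_\eps(\xi_0):=\mE_{\mQ^\eps}\Big[\int_0^\infty e^{-t+{\rm i}z\cdot A^\eps_t}\dif t
\,\Big|\,\xi_0\Big].
$$
Then $|u_\eps|\leq1$. By Duhamel's formula and the Markov property,
\begin{equation}\label{res}
(1-\sL_\eps)u_\eps=1+{\rm i}\eps^{-1/2}(z\cdot f)u_\eps .
\end{equation}
Multiply by the complex conjugate of $u_\eps$, integrate, and take real parts. The
singular term disappears, leaving
$\|u_\eps\|_\eps^2={\rm Re}\int u_\eps\dif m$. Equivalently,
\begin{equation}\label{ident}
\|1-u_\eps\|_\eps^2
=\int_0^\infty e^{-t}\,\mE_{\mQ^\eps}\big[1-\cos(z\cdot A^\eps_t)\big]\dif t
=:\delta_\eps(z)\leq2 .
\end{equation}
By Lemma \ref{comp}, every subsequence of $u_\eps$ has a weak limit point
$\phi_z\in H^1(w)$. It satisfies $|\phi_z|\leq1$ and
$\|1-\phi_z\|^2+\cD(\phi_z)\leq\limsup\delta_\eps(z)$.

Now test \eqref{res} against $\sqrt\eps\,g$ with $g\in\cT$ real. This gives
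$$
{\rm i}\<(z\cdot f)u_\eps,g\>=\eps^{-1/2}\cE(u_\eps,g)+O(\sqrt\eps).
$$
By \eqref{sector} and \eqref{ident}, the first term on the right has modulus at
most $2K\cE(g)^{1/2}$. Let $\eps\to0$, and apply \eqref{fibre} to the real and
imaginary parts. We obtain
\begin{equation}\label{key}
\int|\phi_z(y)|^2\,\|z\cdot f\|^2_{-1,y}\,w(y)\dif y<\infty .
\end{equation}

Under the first hypothesis, stationarity shows that $A^\eps_t$ is bounded in
probability for every $t$, along the given sequence. So
$\limsup\delta_\eps(z)\to0$ as $z\to0$. Let $e_1,\dots,e_d$ be the standard basis.
The functions $\phi_n:=\prod_i|\phi_{e_i/n}|$ satisfy {\bf (N)}, by \eqref{key} and
\eqref{cmp}.

Suppose instead that $\sigma^2=\infty$ almost everywhere. For almost every $y$,
the vectors $z$ with $\|z\cdot f\|_{-1,y}<\infty$ form a proper subspace. By
Fubini's theorem there is a unit vector $z$ with $\|z\cdot f\|_{-1,y}=\infty$ for
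almost every $y$. Then \eqref{key} forces $\phi_{sz}=0$ for every real $s\neq0$.
Let $\tau$ be an independent exponential time of mean one. We have shown that the
characteristic function of $z\cdot A^\eps_\tau$ tends to zero at every $s\ne0$.
Hence, for every $R$,
$$
(1-e^{-T})\,\mQ^\eps\big(\sup\nolimits_{t\leq T}|A^\eps_t|\leq R\big)
\leq\mQ^\eps\big(|z\cdot A^\eps_\tau|\leq R\big)\to0 .\qedhere
$$
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{suff}
Assume {\bf (N)}. Under $\mP^\eps_\nu$ we have
$(Y^\eps_0,W,A^\eps)\Rightarrow(\bar Y_0,W,A)$, where
$A_t:=\int_0^t(\nabla\Gamma\,\Sigma^{1/2})(\bar Y_s)\dif\tilde W_s$.
\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} Put $\Sigma':=\nabla\Gamma\,\Sigma\,\nabla\Gamma^*$.
By \eqref{fibre} and \eqref{cmp}, the components of $\1_{O_n}f$ have finite
$\|\cdot\|_{-1}$ norm. Their correctors form the vector
$\Phi_n:=\1_{O_n}\nabla\Gamma\,\Phi\in\cH^d$. For $g\in\cT^d$, \eqref{cell} and
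\eqref{sector} give
$$
\|\1_{O_n}f^i+Lg^i\|_{-1}\leq K\,\cE(\Phi^i_n-g^i)^{1/2}.
$$
Since $\cT$ is dense in $\cH$, and by \eqref{Sig}, we can choose $g_n\in\cT^d$
with
$$
\|\1_{O_n}f^i+Lg_n^i\|_{-1}\leq\frac1n,\qquad
\int|\Sigma_n-\1_{O_n}\Sigma'|\,w\,\dif y\leq\frac1n .
$$
Here $\Sigma^{ij}_n(y):=\cE_y(g^i_n,g^j_n)+\cE_y(g^j_n,g^i_n)$. Let
$A^{\eps,n}_t:=-\eps^{-1/2}\int_0^tLg_n(\xi_s)\dif s$. By \eqref{exit},
\eqref{rprop} and Lemma \ref{fluct}, for every $\delta>0$,
\begin{equation}\label{appr}
\lim_{n\to\infty}\limsup_{\eps\to0}
\mQ^\eps\big(\sup\nolimits_{t\leq T}|A^\eps_t-A^{\eps,n}_t|>\delta\big)=0 .
\end{equation}
By Lemma \ref{contig}(iii), the same holds under $\mP^\eps_\nu$.

\emph{Step 2: the martingale.} Fix $n$ and write $g=g_n$. Let $N^\eps$ be
$\sqrt\eps$ times the local martingale \eqref{mp}, normalized to start from $0$.
Then $\sup_{t\leq T}|N^\eps_t-A^{\eps,n}_t|=O_\mP(\sqrt\eps)$. The jumps of
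$N^\eps$ are $O(\sqrt\eps)$, and so is $\<N^\eps,W\>$. Since $\cT$ is an algebra,
$$
\<N^{\eps,i},N^{\eps,j}\>_t
=\int_0^t\big(L(g^ig^j)-g^iLg^j-g^jLg^i\big)(\xi_s)\dif s+O(\eps).
$$
The integrand is in $L^2(m)$, and its average is $\Sigma_n^{ij}$. By Lemma
\ref{contig}(ii),
$$
\<N^\eps\>_t-\int_0^t\Sigma_n(\bar Y_s)\dif s\to0\quad\text{in probability}.
$$
The last integral is a fixed measurable function of $(Y^\eps_0,W)$, and the law
of this pair does not depend on $\eps$. By Lusin's theorem, such functions may be
adjoined to any weak limit.

We now use the limit theorems for martingales with vanishing jumps
\cite[VI.4.13, VI.6.29, IX.1.17]{JS}. The triple $(Y^\eps_0,W,N^\eps)$ is tight. In
any limit point, $W$ and $N$ are continuous local martingales in the joint
filtration, with $\<N,W\>=0$ and $\<N\>=\int\Sigma_n(\bar Y_s)\dif s$. By the
martingale representation theorem,
$N=\int\Sigma_n^{1/2}(\bar Y_s)\dif\tilde W_s$ on an extension, where
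$(W,\tilde W)$ is a $2d$-dimensional Brownian motion. In particular $\tilde W$ is
independent of $(\bar Y_0,W)$. This identifies the limit of
$(Y^\eps_0,W,A^{\eps,n})$.

\emph{Step 3: $n\to\infty$.} By \eqref{kry} and Lemma \ref{nest},
$\int_0^T|\Sigma_n-\Sigma'|(\bar Y_s)\dif s\to0$ in probability. Also
$|\Sigma_n^{1/2}-\Sigma'^{1/2}|^2\leq C|\Sigma_n-\Sigma'|$. So the limits of Step 2
converge to $\int\Sigma'^{1/2}(\bar Y_s)\dif\tilde W_s$. Given $(\bar Y_0,W)$, this
process has the same Gaussian law as $A$. Together with \eqref{appr}, this proves
the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Clearly (c) implies (a).

Assume (a). By \eqref{st2}, $\sup_{t\leq T}|A^\eps_t|$ is bounded in
$\mP^\eps_m$-probability along the sequence. By Lemma \ref{contig}, it is bounded
in $\mQ^\eps$-probability. Lemmas \ref{nec} and \ref{nest} give (b).

Assume (b). For $j\geq1$, smooth the forcing by setting
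$$
A^\eps_{j,t}:=j\int_{(t-1/j)^+}^tA^\eps_s\dif s,\qquad
U^\eps_{j,t}:=\cJ_t\int_0^t\cJ_s^{-1}\dot A^\eps_{j,s}\dif s .
$$
The process $U^\eps_j$ solves \eqref{lin} with coefficients $\beta_k(\bar Y)$ and
forcing $A^\eps_j$. Hence $U^\eps-U^\eps_j$ solves \eqref{lin} with coefficients
$\beta_k(\bar Y,Y^\eps)$ and forcing
$$
A^\eps-A^\eps_j+\sum_k\int_0^\cdot
\big(\beta_k(\bar Y_s,Y^\eps_s)-\beta_k(\bar Y_s)\big)U^\eps_{j,s}\,\dif W^k_s .
$$
For fixed $j$, the sum tends to zero by \eqref{bconv}. The term
$A^\eps-A^\eps_j$ is small for large $j$, because $A^\eps$ is tight by Lemma
\ref{suff}. So \eqref{st1} gives, for every $\delta>0$,
$$
\lim_{j\to\infty}\limsup_{\eps\to0}
\mP^\eps_\nu\big(\sup\nolimits_{t\leq T}|U^\eps_t-U^\eps_{j,t}|>\delta\big)=0 .
$$

Now $U^\eps_j$ is a continuous function of $(\cJ,A^\eps)$, and $(\bar Y,\cJ)$ is a
fixed measurable function of $(Y^\eps_0,W)$. By Lemma \ref{suff}, $U^\eps_j$
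converges in law, jointly with these variables, to the process $U_j$ built in the
same way from $A$. By \eqref{st1}, $U_j$ converges as $j\to\infty$ to the solution
$U$ of \eqref{lin} with coefficients $\beta_k(\bar Y)$ and forcing $A$. Since
$\<A,W\>=0$, variation of constants gives
$U_t=\cJ_t\int_0^t\cJ_s^{-1}\dif A_s$. Thus $U^\eps\Rightarrow U$, jointly with
$(Y^\eps_0,W,\bar Y)$.

Finally, $\nabla\Gamma$ is uniformly continuous and $Y^\eps-\bar Y\to0$. So
$Z^\eps=(\nabla\Gamma(\bar Y)^{-1}+o(1))U^\eps$, uniformly in probability. By Lemma
\ref{flow}, $\nabla\Gamma(\bar Y)^{-1}U=\bar Z$. This proves (c).

If $\sigma^2=\infty$ almost everywhere, Lemma \ref{nec} and Lemma
\ref{contig}(iii) give $\sup_{t\leq T}|A^\eps_t|\to\infty$ under $\mP^\eps_\nu$. By
\eqref{st2}, the same is true of $U^\eps$, and hence of $Z^\eps$.\qed

\section{The homogenization case}\label{s6}

In this section $\mP^\eps$ is the law of the system with drift
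$F+\eps^{-1/2}H$. It is no longer compared with $\mQ^\eps$ uniformly in $\eps$. We
use energy estimates for bounded solutions of its backward equation. Put
$q:=F-b\in L^2(m)$ and $h_w:=h+H\cdot\nabla\log w$. By {\bf (A$_H$)} and density,
\begin{equation}\label{div}
\int H\cdot\nabla u\,\dif m=-\<h_w,u\>\quad\text{for }u\in\Dom(\cD),
\qquad\|h_w\|_{-1}<\infty .
\end{equation}

\subsection{Energy estimate for killed processes}

Let $O$ be an open ball or $\mR^d$. For functions $g_\eps(x,y)$ with
$|g_\eps|\leq1$, define
$$
u_\eps(t,\xi_0):=\mE_{\mP^\eps}\big[g_\eps(\xi_t)\,
\1_{\{Y_s\in\bar O\text{ for all }s\leq t\}}\,\big|\,\xi_0\big].
$$

\begin{lemma}\label{energy}
We have $\int_0^T\|u_\eps(t)\|^2_\eps\dif t\leq C_T$. If $\psi\in\cT$ vanishes for
$y\notin O$, then for all $t>0$,
\begin{equation}\label{weak}
\<u_\eps(t)-g_\eps,\psi\>=\int_0^t\Big(-\cE^\eps(u_\eps,\psi)
+\<(\eps^{-1/2}H+q)\cdot\nabla u_\eps,\psi\>\Big)\dif s .
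\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps$. Put $q_n:=\eps^{-1/2}H+q\1_{\{|q|\leq n\}}$ and
$V_n:=n\1_{\bar O^c}(y)$. Let $D^n$ be the Girsanov density that adds the bounded
drift $q_n$ to the stationary system. Define
$$
\mathsf T^n_tg:=\mE_{\mQ^\eps}\Big[D^n_t\,e^{-\int_0^tV_n(Y_s)\dif s}g(\xi_t)
\,\Big|\,\xi_0\Big].
$$
By the Cauchy--Schwarz inequality, $\mathsf T^n_t$ is bounded on $L^2(m)$, with at
most exponential growth in $t$. Let $\mathscr G_n:=\sL_\eps+q_n\cdot\nabla-V_n$. For
$g\in\Dom(\sL_\eps)$, It\^o's product rule and Lemma \ref{brk} give
$\mathsf T^n_tg-g=\int_0^t\mathsf T^n_s\mathscr G_ng\,\dif s$. The operator
$\mathscr G_n$, with domain $\Dom(\sL_\eps)$, is the generator of the closed form
$\cE^\eps(u,v)-\<q_n\cdot\nabla u-V_nu,v\>$. Taking Laplace transforms shows that
$\mathsf T^n$ is its semigroup.

So $u:=\mathsf T^n_tg_\eps$ is a weak solution of $\partial_tu=\mathscr G_nu$, and
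$|u|\leq1$. In particular $\cE(u^2)\leq4\cE(u)$. By \eqref{div},
$$
\eps^{-1/2}\<H\cdot\nabla u,u\>=-\tfrac12\eps^{-1/2}\<h_w,u^2\>
\leq\|h_w\|_{-1}\big(\eps^{-1}\cE(u)\big)^{1/2}.
$$
Therefore
$$
\frac12\frac{\dif}{\dif t}\|u\|^2+\cE^\eps(u)
\leq\|q\|\,\|\nabla u\|+\|h_w\|_{-1}\big(\eps^{-1}\cE(u)\big)^{1/2}
\leq\frac12\cE^\eps(u)+C,
$$
with $C$ independent of $n$ and $\eps$.

Let $n\to\infty$. The densities $D^n_t$ converge in probability to the density of
$\mP^\eps$, which has mean one. By Scheff\'e's lemma they converge in $L^1$. Since
$Y$ is continuous, the exponential factor tends to the indicator of staying in
$\bar O$. So $\mathsf T^n_tg_\eps\to u_\eps(t)$ in $L^2(m)$ for every $t>0$. The
energy bound and the weak formulation pass to the limit.
\end{proof}

\subsection{Identification of the limit}

For bounded $g=g(y)$, put
$$
\hat T^O_tg(y):=\mE_y\big[g(\hat Y_t)\,
\1_{\{\hat Y_s\in\bar O\text{ for all }s\leq t\}}\big].
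$$
This is the unique weak solution of $\partial_tu=\hat\sL u$ in $O$, with initial
value $g$, among bounded functions in $L^2(0,T;H^1(w))$ that vanish outside $O$.
Uniqueness follows from the energy inequality with weight $w$. For a ball, the
identification follows by penalization with $V_n$, as in the last proof.

\begin{lemma}\label{twoscale}
Suppose that $\bar g_\eps\rightharpoonup g$ in $L^2(w)$. Then
$u_\eps\rightharpoonup\hat T^O_\cdot g$ in $L^2(\dif t\otimes m)$. Moreover
$\bar u_\eps(t)\rightharpoonup\hat T^O_tg$ in $L^2(w)$ for every $t>0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{energy} and \ref{comp}, along a subsequence $u_\eps$ converges
weakly, with its gradient, to some $u\in L^2(0,T;H^1(w))$. This limit vanishes
outside $O$. Also $\eps^{-1/2}u_\eps\rightharpoonup u_1$ in $L^2(0,T;\cH)$.
Multiply \eqref{weak} by $\sqrt\eps$ and let $\eps\to0$. This gives
$$
\int_0^t\big(\cE(u_1,\psi)-\<H\cdot\nabla u,\psi\>\big)\dif s=0 .
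$$
By uniqueness in \eqref{cell}, $u_1=\sum_j\partial_ju\,\Phi_{H^j}$ for almost
every $(t,y)\in(0,T)\times O$.

Next take $\psi=\varphi/w$ in \eqref{weak}, where $\varphi\in C_c^\infty(O)$. Then
$\cE(u_\eps,\psi)=0$. By \eqref{div},
$$
\eps^{-1/2}\<H\cdot\nabla u_\eps,\psi\>
=-\big\<(h\varphi+H\cdot\nabla\varphi)/w,\ \eps^{-1/2}u_\eps\big\>.
$$
The first entry on the right has finite $\|\cdot\|_{-1}$ norm and is supported in
$O$. After integration in time, this term therefore converges to the time
integral of
$$
-\int\big(\mathsf K\nabla u\cdot\nabla\varphi+\mathsf k\cdot\nabla u\,\varphi\big)\dif y .
$$
The other terms converge directly, and $\bar q=\bar F-\dv a-a\nabla\log w$. We
obtain, for every $t$,
$$
\lim_{\eps\to0}\int(\bar u_\eps(t)-g)\varphi\,\dif y
=\int_0^t\!\!\int\Big(-(a+\mathsf K)\nabla u\cdot\nabla\varphi
+(\bar F-\dv a-\mathsf k)\cdot\nabla u\,\varphi\Big)\dif y\,\dif s .
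$$
This is the weak form of $\partial_tu=\hat\sL u$. Both claims follow from
uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

First let $\nu=m$. Take times $0=t_0<\dots<t_n$, Borel sets $C_j\subset\mR^d$, and
sets $O_j$ each of which is a ball or $\mR^d$. Consider the event
\begin{equation}\label{tube}
\big\{Y_{t_j}\in C_j\text{ for }j\leq n,\quad
Y_t\in\bar O_j\text{ for }t\in[t_j,t_{j+1}]\text{ and }j<n\big\}.
\end{equation}
The hypothesis of Lemma \ref{twoscale} is only weak convergence of averages, and
this is preserved under multiplication by bounded functions of $y$. The Markov
property and backward induction therefore show that the probability of
\eqref{tube} converges to the corresponding probability for $\hat Y$. In
particular the finite-dimensional distributions converge.

For tightness, fix $\delta>0$ and let $t_j=jT/n$. Partition $\mR^d$ into cubes $C$
of diameter $\delta$, and let $O_C$ be the concentric ball of radius $2\delta$. Let
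$\mathcal U$ be the union of the events \eqref{tube} over all sequences of cubes
$C_j$, with $O_j=O_{C_j}$. This is a countable disjoint union. It contains every
path that oscillates by at most $\delta$ on each $[t_j,t_{j+1}]$. Every path in
$\mathcal U$ has modulus of continuity at most $8\delta$ at scale $T/n$. By Fatou's
lemma,
$$
\liminf_{\eps\to0}\mP^\eps_m(\mathcal U)\geq\mP(\hat Y\in\mathcal U).
$$
The right-hand side tends to $1$ as $n\to\infty$. This proves tightness, and so the
theorem for $\nu=m$.

Now let $\nu=p\,m$. By approximation in total variation, we may assume that $p$ is
bounded. Tightness then follows from the case $\nu=m$, on any time interval. Let
$\Xi(Y)=\prod_j\varphi_j(Y_{t_j})$, with $\varphi_j$ continuous and
$|\varphi_j|\leq1$. Put $g_\eps:=\mE_{\mP^\eps}[\Xi(Y)\,|\,\xi_0]$. The induction
above shows that $\bar g_\eps$ converges weakly to $g(y):=\mE_y\Xi(\hat Y)$. The
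first assertion of Lemma \ref{twoscale}, with $O=\mR^d$, gives
$$
\int_0^\delta\mE_{\mP^\eps_\nu}\Xi(Y_{s+\cdot})\dif s
=\int_0^\delta\<p,u_\eps(s)\>\dif s
\longrightarrow\int_0^\delta\mE\,\Xi(\hat Y_{s+\cdot})\dif s,
$$
where $\hat Y_0$ has density $\bar p\,w$. Divide by $\delta$ and let $\delta\to0$.
Every limit point then has the finite-dimensional distributions of $\hat Y$.\qed

\section{Examples and sharpness}\label{s7}

In the first two examples $F$ and $S$ are bounded, so {\bf (A$_F$)} holds. In
neither of them does the frozen dynamics have a spectral gap.

\subsection{Heavy-tailed fast diffusions}

Let $E=\mR^n$, $\<x\>:=(1+|x|^2)^{1/2}$ and $\gamma>0$. Consider
$$
\rho(x,y)\propto\<x\>^{-n-\gamma}e^{V(x,y)},\qquad
L_yg=\rho^{-1}\dv_x(\rho\,\mathsf c\,\nabla_xg).
$$
The matrix $\mathsf c(x,y)$ is bounded and uniformly elliptic, and need not be
symmetric. We assume that $V$, $\nabla_xV$, $\nabla_yV$ and $\nabla_x\mathsf c$ are
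bounded. The dependence of $\mathsf c$ on $y$ is only measurable. Then
{\bf (A$_\mu$)} and {\bf (A$_L$)} hold, with $\cC$ generated by $1$ and a suitable
sequence in $C_c^\infty$. The martingale problem has a unique solution: remove $F$
by Girsanov's theorem, and condition on $Y$. The measure $\mu^y$ has moments of
order less than $\gamma$ only, whereas the recurrence condition of \cite{RX} forces
all moments to be finite.

\begin{proposition}
Strong averaging holds for every $\gamma>0$ and every bounded measurable $F$. The
central limit theorem holds for all such $F$ if and only if $\gamma>2$. For
$\gamma>2$, Theorem \ref{main3} applies to every bounded centered $H$ that is
Lipschitz in $y$.
\end{proposition}

\begin{proof}
The Hardy--Poincar\'e inequality \cite[Theorem 2]{BDGV} states that
$$
\inf_{s\in\mR}\int(g-s)^2\<x\>^{-n-\gamma-2}\dif x
\leq C\int|\nabla_xg|^2\<x\>^{-n-\gamma}\dif x .
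$$
So $\|f\|^2_{-1,y}\leq C\mu^y(f^2\<x\>^2)$ for centered $f$. If $\gamma>2$ and $f$
is bounded, this is bounded in $y$. Apply it to $\tilde F$, $H$ and $h$.

For $\gamma\leq2$, take $F^1=\1_{\{|x|>1\}}$. Then $\tilde F^1\geq c$ for $|x|>1$.
Let $\chi\geq0$ be smooth, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$.
Put $g:=\sum_{j=1}^N4^j\chi(2^{-j}x)$ and $s_N:=\sum_{j=1}^N2^{j(2-\gamma)}$. Then
$\<\tilde F^1,g\>_y\geq cs_N$ and $\cE_y(g)\leq Cs_N$. Since $s_N\to\infty$, we get
$\sigma^2\equiv\infty$.
\end{proof}

\subsection{A Brownian particle in a fast lattice gas}

Let $E=\{0,1\}^{\mathbb Z^d}$, and let $\mu_s$ be the Bernoulli product measure of
density $s$. Fix $s_0\in(0,1)$ and $V\in C^1_c(\mR^d)$. Take $\mu=\mu_{s_0}$ and
$$
\rho(x,y)\propto\exp\Big(-\sum_{z\in\mathbb Z^d}V(z-y)x_z\Big).
$$
Under $L_y$, neighbouring sites exchange their contents at the Metropolis rate for
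$\mu^y$. The gas thus feels the particle at $y$. Let $F$ be bounded and measurable,
and let it depend on $x$ only through the sites within a fixed distance of $y$. An
example is the force $F=\sum_z\nabla V(z-y)x_z$. The assumptions hold, with $\cC$
the algebra of local functions. Define the vector of polynomials
$$
\pi_y(s):=\int\rho(x,y)\tilde F(x,y)\,\mu_s(\dif x),
$$
which vanishes at $s=s_0$.

\begin{proposition}
Strong averaging holds in every dimension. For $d\geq3$, the central limit theorem
holds for every such $F$. For $d=2$, it holds if and only if $\pi_y'(s_0)=0$ for
almost every $y$. For $d=1$, it holds if and only if
$\pi'_y(s_0)=\pi''_y(s_0)=0$ for almost every $y$.
\end{proposition}

\begin{proof}
The form $\cE_y$ is comparable, uniformly in $y$, with that of the symmetric simple
exclusion process under $\mu$. So $\|\tilde F^i\|_{-1,y}$ is comparable with the
$H_{-1}$ norm of the local function $\rho\tilde F^i$ for that process. Sethuraman
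and Xu \cite{SX} proved that a local function $g$ has finite norm exactly when
$s\mapsto\mu_s(g)$ has a zero at $s_0$ of order at least $1$ for $d\geq3$, at least
$2$ for $d=2$, and at least $3$ for $d=1$.

Up to translations, $\rho\tilde F^i$ ranges over a bounded subset of a
finite-dimensional space. Hence $\sigma^2$ is bounded on the set where it is
finite. Condition (b) of Theorem \ref{main2} therefore holds exactly when
$\sigma^2<\infty$ almost everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Let $E=\{0,1\}^{\mathbb N}$, and let $\mu$ be the uniform product measure. For
$k\geq1$ put
$$
e_k(y):=\cos(2^ky),\qquad\delta_k:=2^{-\alpha k-2},\qquad
c_k:=2^{-(1-\alpha)k/2}.
$$
Under $\mu^y$, let the coordinates $x_k$ be independent with means
$\frac12+\delta_ke_k(y)$. Then
$\log\rho=\sum_k\log(1+2\delta_k(2x_k-1)e_k(y))$ is bounded and uniformly
$\alpha$-H\"older in $y$. Put
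$$
L_yg:=\mu^y(g)-g,\qquad
F(x,y):=\sum_kc_k\big(x_k-\tfrac12-\delta_ke_k(y)\big)e_k(y).
$$
So $X^\eps$ is resampled from $\mu^{Y^\eps}$ at rate $1/\eps$. The function $F$ is
bounded and centered, and $Y^\eps_T-\bar Y_T=\int_0^TF(\xi_t)\dif t$. The law of the
system is a Girsanov transform, with bounded drift, of the law under which $Y$ is
a Brownian motion independent of the resampling clock. The density and its inverse
are bounded in $L^2$, uniformly in $\eps$. It is therefore enough to prove the
lower bound for $\int_0^TF(\xi_t)\dif t$ under the latter law.

Given the path of $Y$, the covariance of $F(\xi_s)$ and $F(\xi_t)$ is at most
$Ce^{-|t-s|/\eps}$. So the integral differs from its conditional mean by
$O_\mP(\sqrt\eps)$. Write $\mE[X^k_t\,|\,Y]=\frac12+\delta_kp_k(t)$. Then
$\eps\dot p_k=e_k(Y)-p_k$ and $|p_k|\leq1$, which gives
$$
(p_k-e_k)e_k=-\frac\eps2\frac{\dif}{\dif t}p_k^2-(p_k-e_k)^2 .
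$$
The conditional mean equals $\sum_kc_k\delta_k\int_0^T(p_k-e_k)e_k\,\dif t$. For any
single index $k$, it is therefore at most
\begin{equation}\label{bias}
C\eps-c_k\delta_k\int_0^T\big(p_k(t)-e_k(Y_t)\big)^2\dif t .
\end{equation}

Let $c_0^2:=\inf_z{\rm Var}\cos(z+\mathcal N)>0$, where $\mathcal N$ is a standard
normal variable. Choose the least $k$ with $4^{-k}\leq c_0\eps/4$. Condition on the
path up to time $t-4^{-k}$, and use $|\dot p_k|\leq2/\eps$. For $t\geq4^{-k}$ this
gives
$$
\big(\mE|p_k(t)-e_k(Y_t)|^2\big)^{1/2}\geq c_0-2\cdot4^{-k}/\eps\geq c_0/2 .
$$
The integral in \eqref{bias} is thus at most $4T$, and its mean is at least $cT$.
So it exceeds $cT/2$ with probability bounded away from zero. Finally,
$c_k\delta_k$ is of order $\eps^{(1+\alpha)/4}$, which is much larger than
$\sqrt\eps$.\qed

\end{document}
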